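\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Bl}{\mathfrak{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rot}{rot}
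\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Distinguished irreducible representations]{Distinguished irreducible representations of complex reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a real form of a connected complex reductive group $G$. We compute $\dim\Hom_H(\pi,\CC)$ for every irreducible admissible representation $\pi$ of $G$, in terms of the local intersection cohomology of Schubert varieties along orbits of symmetric subgroups. In particular, we give a necessary and sufficient condition for an arbitrary irreducible representation of $GL_n(\CC)$ to be $GL_n(\RR)$-distinguished.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group and let $H=G^\sigma$ be a real form. For an irreducible admissible smooth Fr\'echet representation $\pi$ of $G$ of moderate growth, put
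$$m_H(\pi)=\dim\Hom_H(\pi,\CC).$$
The representation is $H$-distinguished if $m_H(\pi)\ne0$.

Choose a compact conjugation $\sigma_c$ commuting with $\sigma$, and put $\theta=\sigma\sigma_c$ and $K=G^\theta$. Fix a $\theta$-stable Borel subgroup $B$ and a maximal torus $T\subset B$ stable under $\theta$ and $\sigma_c$. We can write $\theta=\Ad(t_0)\theta_0$, where $\theta_0$ preserves a pinning and fixes $t_0\in T$. Let $X^*$ be the character lattice, $W$ the Weyl group, $\rho$ the half sum of the positive roots, and $\fa=(\ft^*)^\theta$. Let $W_K\subset W^\theta$ be the Weyl group of the possibly disconnected group $K$.

For $\lambda-\lambda'\in X^*$, let $\pi(\lambda,\lambda')$ be the Langlands subquotient of the principal series attached to $t\mapsto t^\lambda\bar t^{\lambda'}$. Every irreducible representation has this form, and the pair is unique up to $W$. We shall see that a distinguished $\pi$ can be written as
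\begin{equation}\label{form}
\pi=\pi(\nu,w\theta\nu),\qquad \nu\in\nu_0+X^*,\quad \nu_0\in\fa,\quad w\in W_0,
\end{equation}
where $W_0$ is the Weyl group of the system $\Phi_0$ of roots that are integral on $\nu_0$. We may take $\nu_0$ regular, and both $\nu$ and $\nu_0$ dominant for $\Phi_0$.

Let $G_0$ be the reductive group with maximal torus $T$ and roots $\Phi_0$. It has its own half sum $\rho_0$, and a pinned involution, again denoted $\theta_0$, acting as $\theta$ on $T$. Let $\cP$ and $\cP'$ be the partial flag varieties of $G_0$ whose Levi roots are those orthogonal to $\nu$ and to $\theta\nu$. The $G_0$-orbits $Z_x\subset\cP\times\cP'$ are indexed by double cosets in $W_0$, and $\pi$ determines the orbit $Z_w$. We write $\IC_x$ for the intersection complex of $\overline{Z_x}$, and $x>w$ if $Z_w$ lies in the boundary of $Z_x$.

For $y$ in a set of representatives of $W_K\backslash W^\theta/W_0^\theta$, put
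$$t_y=y^{-1}(t_0),\qquad \theta_y=\Ad(t_y)\theta_0,\qquad K_y=G_0^{\theta_y}.$$
The formula
\begin{equation}\label{psi}
\psi_y(v)=t_y^{(1-v)(\nu_0-\rho+\rho_0)},\qquad v\in W_{K_y},
\end{equation}
defines a quadratic character of $\pi_0(K_y)$. If $\nu$ is integral, then $G_0=G$, there is only one $y$, and we can take $K_y=K$.

Let $\cY$ be the disjoint union of copies of $\cP$ indexed by $y$. Define $f:\cY\to\cP\times\cP'$ by $f(p)=(p,\theta_yp)$ on the $y$-th copy. We write $H^*_K(\cY,-\otimes\psi)$ for the sum over $y$ of the $K_y$-equivariant cohomologies twisted by $\psi_y$. Each $\cY_x=f^{-1}(Z_x)$ is smooth and is a finite union of orbits. Put
$$V_x=H^*_K(\cY_x,\psi)\big/H^{>0}_{G_0}(Z_x)\cdot H^*_K(\cY_x,\psi).$$
If $\nu$ is regular, $V_x$ has a basis indexed by the orbits in $\cY_x$ whose stabilizers lie in the kernel of $\psi$.

Let $x>w$ and $\gamma\in H^*_K(\cY,f^!\IC_x\otimes\psi)$. Restrict $\gamma$ over the open union of the orbits $\geq w$, into which $Z_w$ has a closed embedding $i$, and apply $\IC_x\to i_*i^*\IC_x$. We call the resulting element of $H_K^*(\cY_w,f^!i^*\IC_x\otimes\psi)$ the \emph{germ} of $\gamma$ along $Z_w$. An equivariant morphism $i^*\IC_x\to\CC[k]$ turns the germ into an element of $V_w$. Let $\Gamma_w\subset V_w$ be the span of all elements obtained in this way, for all $x>w$.

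\begin{thm}\label{main thm}
Let $\pi$ be an irreducible admissible representation of $G$. If $\pi$ is not of the form \eqref{form}, then $m_H(\pi)=0$. If it is, then
$$m_H(\pi)=\dim V_w-\dim\Gamma_w .$$
\end{thm}

Now let $G=GL_n(\CC)$ and $H=GL_n(\RR)$. Let $A_{ab}$ be the multiplicity of the character $z^a\bar z^{-b}$ in the Langlands parameter of $\pi=\pi_A$. Consider the condition
\begin{equation}\label{sym}
A_{ab}=A_{ba}\text{ for all }a,b,\qquad A_{aa}\text{ is even for }a\in\tfrac12+\ZZ .
\end{equation}
When it holds, take spaces $\mathsf V_c$, for $c\in\CC/\ZZ$, of dimension $\sum_{a\in c}\sum_bA_{ab}$. Fix perfect pairings between $\mathsf V_c$ and $\mathsf V_{-c}$, symmetric on $\mathsf V_0$ and alternating on $\mathsf V_{1/2}$. Let $K'\subset G_0=\prod GL(\mathsf V_c)$ be the isometry group.

The variety $\cP$ consists of flags $F$ in the spaces $\mathsf V_c$, with one step of size $\sum_bA_{ab}$ for each $a$, in decreasing order of $a$. Put $f(F)=(F,F^\perp)$. The $K'$-orbits $Q_{A'}=f^{-1}(Z_{A'})$ are indexed by the matrices $A'$ that satisfy \eqref{sym} and have the same row sums as $A$. For each of them, choose a homogeneous class $\gamma_{A'}\in H^*_{K'}(\cP,f^!\IC_{A'})$ that restricts to the fundamental class of $Q_{A'}$. Such classes exist.

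\begin{thm}\label{GL thm}
The representation $\pi_A$ is $GL_n(\RR)$-distinguished if and only if $A$ satisfies \eqref{sym} and, for every $A'>A$ satisfying \eqref{sym}, the germ of $\gamma_{A'}$ vanishes in the stalk of $\IC_{A'}$ at a point of $Q_A$.
\end{thm}

Comparing degrees gives a numerical test. Put
$$e(A)=\sum_{a<b\text{ in }\ZZ}A_{ab}-\sum_{a<b\text{ in }\frac12+\ZZ}A_{ab},$$
and let $P_{A,A'}$ be the Kazhdan--Lusztig polynomial of the pair of orbits.

\begin{cor}\label{KL cor}
Suppose that $A$ satisfies \eqref{sym}, and that
$$e(A)-e(A')<\dim Z_{A'}-\dim Z_A-2\deg P_{A,A'}$$
for all $A'>A$ satisfying \eqref{sym}. Then $\pi_A$ is $GL_n(\RR)$-distinguished.
\end{cor}

The proof also compares different real forms.

\begin{cor}\label{compare}
Let $\pi=\pi_A$ be any irreducible representation of $GL_n(\CC)$.
\begin{enumerate}
\item If $p+q=p'+q'=n$ and $|p-q|\ge|p'-q'|$, then $m_{U(p,q)}(\pi)\le m_{U(p',q')}(\pi)$.
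\item If $n$ is even and $A_{ab}=0$ whenever $a\in\ZZ$, then $m_{GL_n(\RR)}(\pi)=m_{GL_{n/2}(\mathbb H)}(\pi)$.
\end{enumerate}
\end{cor}

For $GL_n(\RR)$ the multiplicity is at most one \cite{AG}. Kemarsky showed that mirabolic invariance implies $GL_n(\RR)$-invariance on distinguished representations \cite{K1}, and that \eqref{sym} is necessary for distinction \cite{K2}. Pattanayak, Wu and Zhang \cite{PWZ} classified the distinguished representations that are generic or unitary. For generic $\pi_A$ the orbit $Z_A$ is open, so the second condition of Theorem \ref{GL thm} is empty and we recover their generic classification. Unitary periods were studied in \cite{FLO}, and finite-dimensional representations in \cite{Gl}. For general $G$, Prasad \cite{P} predicts the multiplicities of generic representations from the fibres of base change.

Theorem \ref{main thm} makes no assumption of genericity, unitarity or regularity. The formula is exact, but it is not a closed combinatorial rule: we do not know whether $\dim\Gamma_w$ can be read off from Kazhdan--Lusztig polynomials alone. In Section \ref{sec GL} we compute a nonzero germ at a Kashiwara--Saito singularity. It gives a representation of $GL_8(\CC)$ that is not distinguished, although its parameter is twice a conjugate self-dual one.

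The proof has two steps. Let $\cB$ be the full flag variety of $G_0$. By Soergel's theory, the projective Harish-Chandra bimodules in the block of $\pi(\nu_0,\nu_0)$ form a monoidal category $\cS$, which can also be realized by semisimple equivariant complexes on $\cB\times\cB$. Let $\Per$ denote the functor of $H$-coinvariants.

\smallskip\noindent
Step 1: We reduce Theorem \ref{main thm} to the following proposition.

\begin{prop}\label{main prop}
A distinguished irreducible representation has the form \eqref{form}. For $\cP=\cB$, there is an isomorphism of functors on $\cS$
$$\Per(X)\simeq\prod_kH^k_K(\cY,f^!X\otimes\psi).$$
\end{prop}

\noindent
Step 2: We prove the proposition. Both sides are twisted traces on $\cS$. We show that each is determined by its value on the unit object, and we compute that value.

\smallskip
The formalism of Step 2 is that of horizontal traces \cite{BHLZ}, whose relation to character $D$-modules underlies \cite{BFO}. The computation on the unit object uses traces of intertwiners in the manner of \cite{EV}. Proposition \ref{main prop} is a Koszul duality statement for a period, in the spirit of the conjectures discussed in \cite{BFT}. We do not use those conjectures.

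\section{Notation and preliminaries}

\subsection{Weyl groups and twining characters}
Put $\Lambda=X^*\cap\fa$ and $S=(T^\theta)^0$. Then $S$ is a maximal torus of $K$, it contains regular elements of $G$, and $\fs^*=\fa$. Write $\fg=\fk\oplus\fp$ for the eigenspace decomposition of $\theta$, and $\sgn$ for the determinant of $W^\theta$ on $\fa$.

A $\theta$-stable $W$-orbit in $\ft^*$ meets $\fa$ in a single $W^\theta$-orbit, as one sees from dominant representatives. An element $v\in W^\theta$ has a representative in $K$ exactly when $v(t_0)\in t_0(1-\theta)T$. Hence
\begin{equation}\label{WK}
W_K=\{v\in W^\theta: t_0^{v\mu}=t_0^\mu\text{ for all }\mu\in\Lambda\}.
\end{equation}

For dominant $\lambda\in\Lambda$, let $\theta_0$ act on the irreducible $G$-module $E_\lambda$ so that it fixes the highest weight vector. Put $g_0=t_0\theta_0$. Jantzen's twining formula \cite{J1} states that, for $h\in\fs$,
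\begin{equation}\label{twining}
\tr(g_0e^h|E_\lambda)=D(h)^{-1}\sum_{v\in W^\theta}\sgn(v)\,t_0^{v(\lambda+\rho)-\rho}e^{v(\lambda+\rho)(h)}.
\end{equation}
Here $D=\prod_\alpha(e^{\alpha/2}-e^{-\alpha/2})\prod_\beta(e^{\beta/2}+e^{-\beta/2})$, where $\alpha$ and $\beta$ run over the weights of $S$ in $\fk\cap\fn$ and $\fp\cap\fn$.

Let $\varpi_K=\prod\alpha$, and let $\epsilon_K$ be the character by which $W_K$ acts on it. Near $0$, the function $D$ is $\varpi_K$ times a $W_K$-invariant unit. Taking $\lambda=0$ in \eqref{twining} gives
\begin{equation}\label{epsK}
\epsilon_K(v)=\sgn(v)\,t_0^{(1-v)\rho}.
\end{equation}
All of this applies equally to $(G_0,\theta_y)$.

We check that \eqref{psi} defines a character of $\pi_0(K_y)$. It is multiplicative by \eqref{WK}, and quadratic because $t_y^2$ is central. The weight $\nu_0-\rho+\rho_0$ is $\theta$-fixed and integral for $\Phi_0$. An element of the Weyl group of $K_y^0$ has a $\theta_y$-fixed representative in the simply connected cover of the derived group of $G_0$. By \eqref{WK} for that cover, $\psi_y$ is trivial on it. So $\psi_y$ is a character of $W_{K_y}/W_{K_y^0}$, which is a quotient of $\pi_0(K_y)$.

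\subsection{Bimodules}
Let $U=U(\fg)$, with centre $\cZ$. Harish-Chandra modules of the real group $G$ are $U$-bimodules whose adjoint action integrates to $G$. For such a bimodule $M$, put
$$\Per(M)=\big(M/\langle \xi m-m\theta(\xi):\xi\in\fg,\ m\in M\rangle\big)_K .$$
This functor is right exact. By automatic continuity \cite{BD,BrD}, $\Hom_H(\pi,\CC)$ is the dual of $\Per$ of the Harish-Chandra module of $\pi$.

We write $XY$ for $X\otimes_UY$, and $Y^\theta$ for $Y$ with both actions twisted by $\theta$. Comparing defining relations shows that $m\otimes y\mapsto y\otimes m$ induces an isomorphism
\begin{equation}\label{rot}
\rot:\Per(XY)\longrightarrow\Per(Y^\theta X).
\end{equation}
The adjoint action of $t_0$ identifies twisting by $\theta$ with twisting by $\theta_0$, compatibly with tensor products.

We use the following facts from \cite{BG,J2}. Let $M(\lambda)$ be the Verma module of highest weight $\lambda-\rho$, and $W(\lambda)$ the integral Weyl group. The projective pro-objects are the sums of summands of the bimodules $E\otimes U$, with $E$ a finite-dimensional $G$-module, completed at a right central character. We extend $\Per$ to them by passing to the limit.

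These objects split into mutually orthogonal blocks $\Bl(\lambda,\lambda')$. An object $X$ with right central character $\lambda'$ lies in this block if the Verma factors of $X\otimes_UM(\lambda')$ are of the form $M(x\lambda)$ with $x\in W(\lambda)$. The block determines, and is determined by, the pair $(W(\lambda)\lambda,W(\lambda)\lambda')$ up to $W$. Its indecomposable objects are the projective covers of the $\pi(\lambda,x\lambda')$ with $x\in W(\lambda)$. We have $\Bl(\lambda,\lambda')\Bl(\lambda',\lambda'')\subset\Bl(\lambda,\lambda'')$. Each object $Y$ has a dual $Y^\vee$, with coevaluation $\one\to YY^\vee$ and evaluation $Y^\vee Y\to\one$.

Put $\cS=\Bl(\nu_0,\nu_0)$, and let $R$ be the completed local ring of $\ft^*$ at $\nu_0$. Fix a nondegenerate $\theta_0$-stable character of $\fn^-$. Kostant--Whittaker reduction is a monoidal functor $\VV$ to $\cZ$-bimodules that commutes with twisting by $\theta_0$. If $\mathrm{Wh}$ denotes Whittaker coinvariants, then
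\begin{equation}\label{Wh}
\mathrm{Wh}(X\otimes_UM)=\VV X\otimes_{\cZ}\mathrm{Wh}(M).
\end{equation}

\begin{thm}[Soergel]\label{Soergel}
The functor $\VV$ is a monoidal equivalence from $\cS$ to the category of Soergel bimodules of $W_0$ over $R$. It takes the projective cover of $\pi(\nu_0,x\nu_0)$ to the indecomposable bimodule $B_x$.

Equivariant cohomology is a monoidal equivalence to the same category from the category of sums of shifts of the $\IC_x$ on $\cB\times\cB$, with morphisms $\prod_k\Hom(X,X'[k])$. It takes $\IC_x$ to $B_x$.
\end{thm}

For the first part see \cite{S}; for its Whittaker form and for nonintegral blocks see \cite{BF,V}. For the second part see \cite[\S3]{BY}. We identify $\ft$ with $\ft^*$ by a $W$- and $\theta$-invariant form. Both equivalences commute with twisting, and we use them to identify the three categories. We shift complexes so that their cohomology sheaves lie in even degrees, which removes all signs.

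Finally, let $\Theta\in\Bl(\nu,\nu_0)$ be the translation bimodule, and let $W_I$ be the stabilizer of $\nu$. Then $\Theta^\vee\Theta=R\otimes_{R^{W_I}}R$. If $w$ is longest in its double coset, then
\begin{equation}\label{wall}
\pi(\nu,w\theta\nu)=\Theta\,\pi(\nu_0,w\nu_0)\,(\Theta^\theta)^\vee .
\end{equation}

\subsection{Sheaves}
Write $N_\cP(X)=H^*_K(\cY,f^!X\otimes\psi)$. Here $X$ is a sum of shifts of intersection complexes on $\cP\times\cP'$.

\begin{lem}\label{parity}
\begin{enumerate}
\item The restriction of $N_\cP(X)$ over an open union of orbits is surjective. So is the restriction of morphisms between two such complexes.
\item Choose classes in each $N_\cP(\IC_x)$ that lift a basis of $V_x$. Their images under morphisms $\IC_x\to X[k]$ span $N_\cP(X)$. The classes supported over a closed union of orbits are spanned by those coming from orbits in this union.
\end{enumerate}
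\end{lem}

\begin{proof}
On the $y$-th copy of $\cP$, the set $\cY_x$ is the fixed locus in $Z_x$ of $(p,p')\mapsto(\theta_yp',\theta_yp)$. So it is smooth, and a tangent space computation shows that its components are $K_y^0$-orbits. Thus $H_K^*(\cY_x,\psi)$ lies in even degrees.

The stabilizers of the $Z_x$ are connected, and intersection complexes of Schubert varieties are parity complexes. The statement about morphisms is therefore \cite[Corollary 2.9]{JMW}. Moreover the costalk $i_x^!X$ along $Z_x$ is a sum of shifted constant sheaves, of one parity if $X$ is indecomposable. Hence the long exact sequences of the stratification split, and $N_\cP(X)$ is filtered by supports with subquotients
$$H^*_K(\cY_x,\psi)\otimes_{H^*_{G_0}(Z_x)}H^*_{G_0}(Z_x,i_x^!X),$$
up to shifts. This proves (1). Every element of the second factor comes from a morphism $\IC_x\to X[k]$, which proves (2).
\end{proof}

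\subsection{Twisted traces}
A \emph{twisted trace} on $\cS$ is an additive functor $N$ to vector spaces, together with isomorphisms $\rot:N(XY)\to N(Y^\theta X)$. These must be natural in $X$ and $Y$, and rotating $YY'$ must be the same as rotating $Y'$ and then $Y$. A morphism $u:XY\to Y^\theta X'$ defines an \emph{operator}
$$[Y,u]:N(X)\to N(XYY^\vee)\xrightarrow{u}N(Y^\theta X'Y^\vee)\xrightarrow{\rot^{-1}}N(X'Y^\vee Y)\to N(X').$$
Morphisms of $\cS$ and the maps $\rot^{-1}$ are operators. Naturality gives
$$[Y',u']\circ[Y,u]=[YY',(1\otimes u')(u\otimes1)].$$
It also shows that, for a direct sum $Y$, the operator $[Y,u]$ is the sum of the operators of the diagonal blocks of $u$.

We say that $N$ is \emph{generated by $\one$} if each $N(X)$ is spanned by images of $N(\one)$ under operators. We say that $N$ is \emph{torsion free} if the discriminant $d\in R^{W_0}$ acts injectively on each $N(X)$.

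\begin{lem}\label{unique}
Let $N$ be torsion free and generated by $\one$.
\begin{enumerate}
\item If all operators $N(X)\to N(\one)$ kill $p$, then $p=0$.
\item Let $N'$ have the same two properties. An isomorphism $N(\one)\to N'(\one)$ that commutes with all operators extends to an isomorphism $N\to N'$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $d$ is central in $\cS$ and commutes with operators. Invert it and pass to the idempotent completion. Every object is then a summand of a sum of graph bimodules $R_x$, with $x\in W_0$.

If $N(R_x)\neq0$, then generation gives a nonzero morphism $R_z\to R_z^\theta R_x$ for some $z$. So $x=\theta(z)^{-1}z$, and there is an isomorphism $u:R_z\to R_z^\theta R_x$. Since $R_z$ is invertible, the operator $[R_z,u]:N(\one)\to N(R_x)$ has an inverse, which is again an operator. Thus the identity of $N(X)[d^{-1}]$ is a sum of composites of operators through $N(\one)[d^{-1}]$. In (1) this gives $d^kp=0$ for some $k$, and so $p=0$.

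For (2), let $\alpha$ be the given isomorphism, and send $\sum[Y_i,u_i]p_i$ to $\sum[Y_i,u_i]\alpha(p_i)$. The composition rule does not depend on $N$. Hence (1) shows that one of these sums vanishes exactly when the other does. The resulting bijection commutes with all operators, and in particular with the morphisms of $\cS$.
\end{proof}

The values $N(\one)$ that we meet have the following form. Let $\cO$ be the ring of formal power series on $\fa$, and let $a$ be its generic point. For $Y\in\cS$ and $z,z'\in W_0^\theta$, let $Y_{z',z}$ be the fibre of the bimodule $Y$ at $(z'^{-1}a,z^{-1}a)$. This point is $\theta$-fixed, so a morphism $u:Y\to Y^\theta$ acts on the fibre. For a subgroup $W'\subset W_0^\theta$ and a character $\epsilon$ of $W'$, put
$$\mathcal M(W',\epsilon)=\{c:W_0^\theta\to\cO\ :\ c(vz)=\epsilon(v)\,v(c(z))\text{ for }v\in W'\}.$$
The operators will act by
\begin{equation}\label{loop}
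([Y,u]c)(z)=\sum_{z'\in W_0^\theta}\tr(u|Y_{z',z})\,c(z').
\end{equation}
This formula preserves the equivariance condition, because $\tr(u|Y_{vz',vz})=v(\tr(u|Y_{z',z}))$.

\section{Proposition \ref{main prop} implies Theorem \ref{main thm}}\label{sec reduction}

Let $\pi$ be as in \eqref{form}, with $w$ longest in its double coset, and put $L=\pi(\nu_0,w\nu_0)$. By \eqref{wall} and \eqref{rot},
$$\Per(\pi)=\Per(\Theta^\vee\Theta L).$$
The functor $F(M)=\Per(\Theta^\vee\Theta M)$ is right exact. The simple object $L$ is the quotient of $B_w$ by the images of all non-invertible morphisms from indecomposable projectives. Therefore
$$m_H(\pi)=\dim\Hom(F|_\cS,\mathsf S_w),$$
where $\mathsf S_w$ is the simple functor that assigns to $X$ the multiplicity space of $B_w$ in $X$.

Let $p:\cB\times\cB\to\cP\times\cP'$ be the projection. The object $\Theta^\vee\Theta$ is the constant sheaf on $\cB\times_\cP\cB$. By Proposition \ref{main prop} and base change, $F(X)$ is the completion of $N_\cP(p_*X)$. Completion does not affect morphisms to a simple functor. The adjunction between $p^*$ and $p_*$ gives
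$$\Hom(N_\cP\circ p_*,\mathsf S_w)=\Hom(N_\cP,\mathsf S_w\circ p^*).$$
Up to shift, $p^*$ takes distinct simple perverse sheaves to distinct simple perverse sheaves. So $\mathsf S_w\circ p^*$ is the simple functor of $\IC_w$ on $\cP\times\cP'$. It follows that $m_H(\pi)$ is the dimension of the quotient of $N_\cP(\IC_w)$ by the images of all non-invertible morphisms $\IC_x\to\IC_w[k]$.

We compute this quotient with Lemma \ref{parity}. The restriction $N_\cP(\IC_w)\to H^*_K(\cY_w,\psi)$ is surjective. Its kernel is spanned by images of the $N_\cP(\IC_x)$ with $x<w$, so it dies in the quotient. It remains to restrict the morphisms $\IC_x\to\IC_w[k]$ to the open union of the orbits $\geq w$.

If $x\not\geq w$, they restrict to zero. If $x=w$, they restrict onto $H^{>0}_{G_0}(Z_w)$, and dividing by their images leaves $V_w$. If $x>w$, they restrict onto all morphisms $i^*\IC_x\to\CC[k]$, and their images span $\Gamma_w$. The quotient is thus $V_w/\Gamma_w$. \qed

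\smallskip
Lemma \ref{parity}(2) also gives the following refinement.

\begin{lem}\label{generators}
Choose classes in $N_\cP(\IC_x)$ that lift a basis of $V_x$, for every $x>w$. Then $\Gamma_w$ is spanned by the elements obtained from the germs of these classes.
\end{lem}

\section{Proof of the main proposition \ref{main prop}}

\subsection{The period functor}

\begin{lem}\label{CM}
Each $\Per(X)$, for $X\in\cS$, is finitely generated over $R$. The twisted trace $\Per$ is torsion free.
\end{lem}

\begin{proof}
Filter $E\otimes U$ by degree in $U$. For $\xi\in\fp$, the map $m\mapsto\xi m+m\xi$ has symbol $2\xi$, while $\fk$ preserves the filtration. By the Poincar\'e--Birkhoff--Witt theorem, symmetrization induces a filtered isomorphism
\begin{equation}\label{PBW}
(E\otimes\Sym\fk)_K\simeq\Per(E\otimes U).
\end{equation}
On the associated graded space, $\cZ$ acts through the finite map $(\Sym\fg)^G\to(\Sym\fk)^{K^0}$. By Kostant's theorem the left side of \eqref{PBW} is finite and free over $(\Sym\fk)^{K^0}$. So $\Per(E\otimes U)$ is finite and free over a polynomial subring of $\cZ$ in $\dim\fa$ variables. After completion, $\Per(X)$ is zero or Cohen--Macaulay of dimension $\dim\fa$ over $R^{W_0}$.

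The left and right actions of $R^{W_0}$ agree on $X$, and on $\Per(X)$ they differ by $\theta$. Thus the support lies in the fixed locus of $\theta$ in $\ft^*/W_0$, which is the image of $\fa$. Every associated prime is therefore a generic point of this image. Since $\fa$ contains regular elements, $d$ lies in none of them.
\end{proof}

By \eqref{PBW} and Chevalley's theorem, the dual of $\Per(U)$ is the ring of $W_K$-invariant formal series on $\fs$. For $p\in\Per(U)$ and $\eta\in\fa$, put
$$\hat p(\eta)=\Big\langle p,\ D^{-1}\sum_{v\in W_K}\epsilon_K(v)e^{v\eta}\Big\rangle .$$
Multiplication by $D$ identifies invariant series with $\epsilon_K$-equivariant ones. Hence $p\mapsto\hat p$ identifies $\Per(U)$ with the $\epsilon_K$-equivariant polynomials on $\fa$.

The operators $[Y,u]$ make sense for all the bimodules considered here. Let $Y=E\otimes U$ and $u:Y\to Y^\theta$. Then $u_0=t_0^{-1}u$ is $\theta_0$-semilinear. For $\mu\in\Lambda$ and generic $\eta\in\fa$, let $q_\mu(\eta)$ be the trace of $u_0$ on the fibre of $\VV Y$ at the pair of central characters $(\eta+\mu,\eta)$. This is a rational function of $\eta$, and $q_{v\mu}(v\eta)=q_\mu(\eta)$ for $v\in W^\theta$.

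\begin{lem}\label{difference}
If $p'=[Y,u]p$, then
\begin{equation}\label{diff}
\hat p'(\eta)=\sum_{\mu\in\Lambda}q_\mu(\eta)\,t_0^\mu\,\hat p(\eta+\mu).
\end{equation}
\end{lem}

\begin{proof}
The form $\tau_\lambda(p)=\tr(g_0p|E_\lambda)$ is well defined on $\Per(U)$. It corresponds to the series \eqref{twining}. Averaging that series over $W_K$ gives, with $\eta=\lambda+\rho$,
\begin{equation}\label{tau}
\tau_\lambda(p)=|W_K|^{-1}\sum_{v\in W^\theta}\sgn(v)\,t_0^{v\eta-\rho}\,\hat p(v\eta).
\end{equation}

Compute $[Y,u]$ in a basis of $E$. This shows that $\tau_\lambda(p')$ is the trace on $Y\otimes_UE_\lambda$ of $p$ followed by $u\otimes g_0$. The latter map is $t_0\circ(u_0\otimes\theta_0)$. Only the constituents $E_{\lambda+\mu}$ with $\mu\in\Lambda$ contribute to the trace.

Let $\lambda$ be far from the walls. The highest weight vectors of these constituents are then those of the summands $M(\eta+\mu)$ of $Y\otimes_UM(\eta)$. The Whittaker coinvariants of a Verma module are spanned by its highest weight vector. So, by \eqref{Wh}, the trace of $u_0\otimes\theta_0$ on these vectors is $q_\mu(\eta)$, for $\eta$ outside a proper closed subset. Thus
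$$\tau_\lambda(p')=\sum_\mu q_\mu(\eta)\tau_{\lambda+\mu}(p).$$

Substitute \eqref{tau}. The two sides of \eqref{diff} are $\epsilon_K$-equivariant, and they give the same sum \eqref{tau}. By \eqref{epsK}, the terms of that sum are constant on the cosets $W_Kv$. By \eqref{WK}, the characters $\lambda\mapsto t_0^{v\lambda}$ are distinct for distinct cosets, so they are linearly independent over the rational functions. This proves \eqref{diff}.
\end{proof}

In particular, $\cZ$ acts on $\hat p$ by multiplication, through the Harish-Chandra isomorphism. Let $\one_{\nu'}$ be the completion of $U$ at the central character $\nu'$. Then $\Per(\one_{\nu'})=0$ unless $\nu'$ is conjugate to an element of $\fa$. For $\nu'\in\fa$, it consists of the $\epsilon_K$-equivariant families of formal germs at the points of $W^\theta\nu'$.

Formula \eqref{diff} remains valid for summands of completions of $E\otimes U$. Indeed, morphisms between completions are combinations of uncompleted ones with coefficients in the completed centre, and a morphism on a summand can be extended by zero.

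\begin{lem}\label{unit}
Compatibly with the operators \eqref{loop},
$$\Per(\one)\simeq\bigoplus_y\mathcal M(W_{K_y},\epsilon_{K_y}\psi_y).$$
\end{lem}

\begin{proof}
For each representative $y$ and each $z\in W_0^\theta$, put
$$c_y(z)(a)=t_y^{z\nu_0-\nu_0}\,\hat p\big(y(z\nu_0+a)\big).$$
For $Y\in\cS$, formula \eqref{diff} relates the point $y(z\nu_0+a)$ only to the points $y(z'\nu_0+a)$ with $z'\in W_0^\theta$. The corresponding pair of central characters is $(\nu_0+z'^{-1}a,\nu_0+z^{-1}a)$. So \eqref{diff} becomes \eqref{loop}.

The $c_y$ determine $\hat p$. The only constraint on $c_y$ is equivariance under $W_0^\theta\cap y^{-1}W_Ky$, which equals $W_{K_y}$ by \eqref{WK}. By \eqref{WK} and \eqref{epsK}, the character of equivariance is
\begin{equation}\label{eps}
\epsilon_K(yvy^{-1})\,t_y^{v\nu_0-\nu_0}=\sgn(v)\,t_y^{(1-v)(\rho-\nu_0)}.
\end{equation}
By \eqref{epsK} for $G_0$, this is $\epsilon_{K_y}(v)\psi_y(v)$.
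\end{proof}

\begin{lem}\label{generation}
A distinguished irreducible representation has the form \eqref{form}. The twisted trace $\Per$ on $\cS$ is generated by $\one$.
\end{lem}

\begin{proof}
Let $X$ be a projective object of some block, and let $\ell\neq0$ be a continuous linear form on $\Per(X)$. It factors through a quotient $M$ of $X$ of finite length. Choose $m\in M^K$ with $\ell(m)\ne0$.

The map $g\mapsto g^{-1}\theta(g)$ is a closed embedding of $K\backslash G$ in $G$ \cite{R}. So matrix coefficients give a $G$-equivariant surjection $\bigoplus_EE^*\otimes E^\theta\to\CC[K\backslash G]$. Tensor it with $M$ and take invariants. We find that $m$ is the partial trace of an element of $\Hom_G(E,E^\theta\otimes M)$, for some $E$. This element is a morphism $u:Y\to Y^\theta M$ with $Y=E\otimes U$, and $[Y,u](1)=m$.

Now decompose $Y$ into blocks and lift $u$ to $X$ by projectivity. We obtain $\nu'\in\fa$, an object $Y\in\Bl(\nu',\nu'')$ and a morphism $u:Y\to Y^\theta X$ such that
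$$\ell\circ[Y,u]\neq0\quad\text{on }\Per(\one_{\nu'}).$$
Since $Y^\theta\in\Bl(\nu',\theta\nu'')$ and $u\ne0$, we have $X\in\Bl(\theta\nu'',\nu'')$, with $\theta\nu''\in\nu'+X^*$. Applied to the projective cover of a distinguished $\pi$, this gives \eqref{form}.

Now let $X\in\cS$. There is $x\in W$ with $x\nu''=\nu_0$ and $x\theta\nu''\in W_0\nu_0$. As $\nu_0$ is regular, $x\theta(x)^{-1}\in W_0$. Multiply $x$ on the left by an element of $W_0$ so that $x\rho$ becomes dominant for $\Phi_0$. The automorphism $x\theta x^{-1}\in W_0\theta$ fixes $x\rho$, so it preserves the positive roots of $\Phi_0$, and hence equals $\theta$. Thus $x\in W^\theta$.

Conjugating by $x$, we may assume that $Y\in\Bl(\nu',\nu_0)$ and $\nu'\in\nu_0+\Lambda$. We may also take $\nu'$ dominant for $\Phi_0$.

Let $Y'\in\Bl(\nu_0,\nu')$ be the translation bimodule. It is cut out of $E\otimes U$, where $E$ has extremal weight $\nu_0-\nu'$. Let $u'_0$ be induced by $\theta_0$, and put $u'=t_0u_0'$. By the translation principle, the weights of $E$ that contribute are the extremal weights $x\nu_0-\nu'$ with $x$ fixing $\nu'$. The automorphism $\theta_0$ acts trivially on the weight spaces of those that are $\theta$-fixed. Let $W'$ be the stabilizer of $\nu'$ in $W^\theta$. For $v\in W^\theta$, formula \eqref{diff} for $[Y',u']$ reads
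$$\hat p'\big(v(\nu'+a)\big)=\sum_{x\in W'}t_0^{v(x\nu_0-\nu')}\,\hat p\big(v(x\nu_0+a)\big).$$
This operator is surjective. Indeed, given $\hat p'$, a preimage is
$$\hat p\big(v(\nu_0+a)\big)=|W'|^{-1}t_0^{v(\nu'-\nu_0)}\hat p'\big(v(\nu'+a)\big).$$
Therefore $\ell\circ[Y,u]\circ[Y',u']\ne0$ on $\Per(\one)$, and this composite is an operator attached to $Y'Y\in\cS$.

The images of $\Per(\one)$ span an $R$-submodule of the finitely generated module $\Per(X)$. We have shown that no nonzero continuous form kills this submodule, so it is everything.
\end{proof}

\subsection{The geometric functor}
In this subsection $\theta$ denotes any involution $\Ad(t)\theta_0$ of $G_0$ with $t\in T^{\theta_0}$. We write $K$ for its fixed group, and $\psi$ for a character of $W_K/W_{K^0}$. Put
$$N_K(X)=\prod_kH^k_K(\cB,f^!X\otimes\psi),\qquad f(b)=(b,\theta b).$$

Define convolution by $!$-restriction and proper direct image. The unit is then the dualizing sheaf of the diagonal. The space $N_K(XY)$ is the cohomology of $\cB\times\cB$ with coefficients in the $!$-pullback of $X\boxtimes Y$ under
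$$(b,b')\mapsto\big((b,b'),(b',\theta b)\big).$$
The substitution $(b,b')\mapsto(\theta b',b)$ identifies it with $N_K(Y^\theta X)$. This makes $N_K$ a twisted trace.

For a Bott--Samelson object $X=B_{s_1}\cdots B_{s_k}$, the space $N_K(X)$ is the $\psi$-twisted equivariant Borel--Moore homology of the variety of galleries $(b_0,\dots,b_k)$ of type $(s_1,\dots,s_k)$ with $b_k=\theta b_0$.

\begin{lem}\label{geometric}
The twisted trace $N_K$ is generated by $\one$ and is torsion free. Compatibly with the operators \eqref{loop},
$$N_K(\one)\simeq\mathcal M(W_K,\epsilon_K\psi).$$
\end{lem}

\begin{proof}
\emph{The unit object.} The $S$-fixed points of $\cB$ are the points $zB$, for $z\in W_0$. Let $X_{b,b'}$ be the localized $S$-equivariant costalk of $X$ at a pair of fixed points. The localization theorem gives
$$(XY)_{b,b''}=\bigoplus_{b'}X_{b,b'}\otimes Y_{b',b''},$$
and identifies the localized $S$-equivariant cohomology of $f^!X$ with $\bigoplus_bX_{b,\theta b}$. In these terms $\rot$ exchanges the tensor factors. The costalk $Y_{z'B,zB}$ is the fibre $Y_{z',z}$ of the bimodule. Hence the operators act by \eqref{loop} on the coefficients of the classes $\sum_{z\in W_0^\theta}c(z)[zB]$.

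The variety $\cB^\theta$ is a disjoint union of flag varieties of $K^0$, and its $S$-fixed points are the $zB$ with $z\in W_0^\theta$. The Euler classes at these points are $\pm\varpi_K$. So $N_K(\one)$ consists of the classes
$$\varpi_K^{-1}\sum_zc(z)[zB],\qquad c\in\mathcal M(W_K,\epsilon_K\psi).$$

\emph{Generation.} The action of $\pi_0(K)$ commutes with operators, so we may replace $K$ by $K^0$ and $\psi$ by $1$. Let $Q\subset f^{-1}(Z_x)$ be an orbit. By \cite{RS} there are a closed orbit $Q_0$ and simple reflections $s_1,\dots,s_k$ with two properties. First, the variety of galleries of type $(s_1,\dots,s_k)$ starting in $Q_0$ maps generically finitely onto $\overline Q$. Second, the object
$$X=B_{s_k}\cdots B_{s_1}B_{\theta s_1}\cdots B_{\theta s_k}$$
has support $\overline{Z_x}$.

Pullback and direct image define a morphism $\one\to B_sB_s$. Consider the operator
$$N_K(X')\to N_K(B_sB_sX')\xrightarrow{\rot^{-1}}N_K(B_sX'B_{\theta s}).$$
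It takes a cycle of galleries $(b_0,\dots,\theta b_0)$ to the cycle of all $(b',b_0,\dots,\theta b_0,\theta b')$ with $b'$ on the $s$-line through $b_0$. Apply these operators successively to $[Q_0]\in N_K(\one)$.

Over $Z_x$, direct image of cycles defines a morphism from $X$ to a shift of $\IC_x$, and this extends by Lemma \ref{parity}(1). It takes our class to one that restricts to a nonzero multiple of $[Q]$. The stabilizer of a point of $Q$ is solvable, with reductive quotient contained in $T$. So $[Q]$ generates $H^*_K(Q)$ over $H^*_{G_0}(Z_x)$. Lemma \ref{parity}(2) now gives generation.

\emph{Torsion.} For $t\in S$ put $f_t(b)=(b,t\theta b)$ and
$$N_t(X)=\prod_kH_S^k(\cB,f_t^!X).$$
These are twisted traces, and the rotations are defined in the whole family over $S$.

The variety of pairs $(g,(b_0,\dots,b_k))$ with $b_k=g\theta b_0$ is smooth, and the twisted conjugates of $S$ are dense in $G_0$. By generic smoothness, the gallery variety for generic $t$ is smooth and projective. Its $S$-equivariant homology is therefore free. Finitely many Bott--Samelson objects contain all the indecomposables as summands. So we can choose a small disc in $S$ centred at $1$ such that, for each $t\neq1$ in it, all the $N_t(X)$ are free over $\cO$. We can also arrange that the $N_t(X)$ are locally constant on the punctured disc, and that the fixed points of $t\theta$ in $\cB$ are the $zB$ with $z\in W_0^\theta$.

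Specialization in this disc gives a morphism of twisted traces $N_t\to N_1$. Follow it by integration over the flag variety of $K^0$, and then by projection to the $\psi$-part. We obtain a morphism of twisted traces
$$\kappa:N_t\to N_K.$$
The space $N_t(\one)$ consists of all functions $W_0^\theta\to\cO$, with the operators \eqref{loop}. Its subspace $\mathcal M=\mathcal M(W_K,\epsilon_K\psi)$ is stable under them. On $\mathcal M$, the map $\kappa$ is multiplication by $|W_{K^0}|\varpi_K^{-1}$, so it is an isomorphism onto $N_K(\one)$.

Let $N'\subset N_t$ be generated by $\mathcal M$. It is torsion free, and $N'(\one)=\mathcal M$. The map $\kappa:N'\to N_K$ is surjective by generation. An element of its kernel is killed by all operators to $N'(\one)$, so it vanishes by Lemma \ref{unique}(1). Thus $N_K\simeq N'$ is torsion free.
\end{proof}

\subsection{Conclusion}
The first assertion of Proposition \ref{main prop} is part of Lemma \ref{generation}. By Lemmas \ref{CM}, \ref{generation} and \ref{geometric}, the twisted traces $\Per$ and $\bigoplus_yN_{K_y}$ are torsion free and generated by $\one$. By Lemmas \ref{unit} and \ref{geometric}, their values on $\one$ are isomorphic, compatibly with the operators. Lemma \ref{unique}(2) proves the second assertion. \qed

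\smallskip
The proof shows slightly more. In Proposition \ref{main prop} and Theorem \ref{main thm}, we may replace $(K_y,\psi_y)$ by any pair $(K',\psi')$ as in Lemma \ref{geometric} with $W_{K'}=W_{K_y}$ and $\epsilon_{K'}\psi'=\epsilon_{K_y}\psi_y$.

\section{The group $GL_n(\CC)$}\label{sec GL}

\begin{proof}[Proof of Theorem \ref{GL thm}]
Here $K=O_n(\CC)$, and $W_K=W^\theta$ is the group of signed permutations of $\lfloor n/2\rfloor$ coordinates. So there is a single $y$. Put $\beta_i=e_i-e_{n+1-i}$. If $n$ is odd we can take $t_0=1$. If $n$ is even, then $t_0^{\beta_i}=-1$ for all $i$.

We evaluate the character \eqref{eps} on the reflections of $W_0^\theta$. On a signed transposition it equals $-1$. The sign change of the $i$-th coordinate lies in $W_0^\theta$ when $2\nu_{0,i}\in\ZZ$. There the character equals $-1$ if $n$ is odd, and $(-1)^{2\nu_{0,i}}$ if $n$ is even. Since $\nu_0$ is regular and $\theta$-fixed, the number of its integer coordinates has the parity of $n$. These are exactly the values of $\epsilon_{K'}$ for
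$$K'=O(\mathsf V_0)\times Sp(\mathsf V_{1/2})\times\prod_{\{c,-c\},\ c\ne-c}GL(\mathsf V_c),$$
and $W_{K'}=W_0^\theta$. So we may apply Theorem \ref{main thm} with $(K',1)$.

By Witt's theorem, $f^{-1}(Z_A)$ is a single orbit if \eqref{sym} holds, and is empty otherwise. Condition \eqref{sym} also implies \eqref{form}. The reductive quotient of the stabilizer of a point of $Q_A$ has a factor $GL(A_{ab})$ for each unordered pair $a\ne b$. It has a factor $O(A_{aa})$ for $a\in\ZZ$, and a factor $Sp(A_{aa})$ for $a\in\frac12+\ZZ$.

The cohomology of the classifying space of this group is generated by Chern classes, which come from $H^*_{G_0}(Z_A)$. Hence $V_A=H^0(Q_A)$ is one-dimensional. Every linear form on a stalk of $\IC_{A'}$ extends to an equivariant morphism on $Z_A$, by parity. Lemma \ref{generators} now says that $\Gamma_A=0$ exactly when the germs of all the $\gamma_{A'}$ vanish in the stalks.
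\end{proof}

\begin{proof}[Proof of Corollary \ref{KL cor}]
Normalize the $\IC_{A'}$ to be perverse. The class $\gamma_A$ then has degree $\dim Z_A-2\dim Q_A$. This number is the trace of the involution on the Lie algebra of the stabilizer of $(F,F^\perp)$, minus its trace on $\fg_0$.

Consider a block of size $k$, and let $r$ be the sum of its diagonal entries $A_{aa}$. In the orthogonal block the two traces are $-(k+r)/2$ and $-k$. In the symplectic block they are $(k+r)/2$ and $k$. In the other blocks they vanish. So $\gamma_A$ has degree $e(A)$.

A morphism $\IC_{A'}\to\IC_A[j]$ that is nonzero on $Z_A$ satisfies
$$j\geq\dim Z_{A'}-\dim Z_A-2\deg P_{A,A'}.$$
Under our hypothesis it takes $\gamma_{A'}$ to a class of degree greater than $e(A)$, which vanishes in $V_A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compare}]
(1) Here $\theta_0=1$, $W_K=S_p\times S_q$ and $\epsilon_K=\sgn$. Condition \eqref{form} does not depend on $(p,q)$. Choose a $W_K$-fixed $\tau\in\ft$ with $e^\tau=t_0$, and for $z\in W$ put
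$$c(z)(a)=e^{(z\nu_0)(\tau)}\hat p(z\nu_0+a).$$
Then \eqref{diff} becomes \eqref{loop}, with the sum over $z'\in zW_0$. This formula does not depend on $(p,q)$, and it commutes with the left action of $W$. So
$$\Per(\one)=\Hom_W\big(\Ind_{S_p\times S_q}^{S_n}\sgn,\ \mathrm{Fun}(W,\cO)\big).$$

By Young's rule, the induced representation for $(p,q)$ is a summand of the one for $(p',q')$. By Lemma \ref{unique}, a decomposition of $\Per(\one)$ that is stable under operators extends to a decomposition of $\Per$. The same lemma identifies the relevant summand with the period functor of $U(p,q)$. The inequality follows from Section \ref{sec reduction}.

(2) For $GL_{n/2}(\mathbb H)$ we have $t_0=1$ and $W_K=W^\theta$, so the character \eqref{eps} is $\sgn$. For $GL_n(\RR)$ we found the same character when $\nu_0$ has no integer coordinate. The two period functors are therefore isomorphic.
\end{proof}

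We end by computing a germ at a singular point. The singularity is the one found by Kashiwara and Saito \cite{KS}.

\begin{prop}
Let $n=8$, let $A_{13}=A_{31}=A_{24}=A_{42}=2$, and let the other entries be zero. Then $\pi_A$ is not $GL_8(\RR)$-distinguished. Its twist by $\det/|\det|$ is distinguished.
\end{prop}

\begin{proof}
The twist adds $\frac12$ to all indices. The resulting matrix has zero diagonal and so minimizes $e$. It is distinguished by Corollary \ref{KL cor}.

For $\pi_A$ itself, $K'=O_8(\CC)$, and the flags are $F_2\subset F_4\subset F_6\subset\CC^8$. The orbit $Z_A$ has dimension $32$. It is defined by $F_4=F_4'$ together with the open conditions $F_2\cap F_2'=0$ and $F_6+F_6'=\CC^8$.

Over the set defined by these open conditions, let $\widetilde Z$ classify lines $L_1,L_2$ and hyperplanes $H_1,H_2$ such that
$$L_1\subset F_2\cap F_4',\qquad L_2\subset F_2'\cap F_4,\qquad H_1\supset F_6+F_4',\qquad H_2\supset F_6'+F_4 .$$
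Projection to $(L_1,L_2,H_1,H_2)$ shows that $\widetilde Z$ is smooth of dimension $40$. The map $\mu:\widetilde Z\to\cP\times\cP'$ is proper over the open set, and its fibres over $Z_A$ are $(\mathbb P^1)^4$. The equations $F'=F^\perp$, $H_1=L_2^\perp$ and $H_2=L_1^\perp$ define a $K'$-stable cycle $C\subset\widetilde Z$. It gives an equivariant class $\gamma$ with coefficients in $f^!\mu_*\CC$.

Fix $F\in Q_A$ and a Lagrangian complement of $F_4$. A transversal slice to $Z_A$ consists of the pairs $((1-\xi)F,(1+\xi)F^\perp)$, where $\xi$ is a linear map from $F_4$ to the complement. We regard $\xi$ as a bilinear form on $F_4$. The image of $f$ meets the slice in the symmetric forms.

The preimage of the slice in $\widetilde Z$ is the rank four bundle over $(\mathbb P^1)^4$ with fibre
$$\Hom\big(F_4/(L_1+L_2),\,(H_1\cap H_2)/F_4\big).$$
The cycle $C$ meets it in the subbundle of symmetric forms over the surface
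$$\Sigma=\{H_1=L_2^\perp,\ H_2=L_1^\perp\}\simeq\mathbb P^1\times\mathbb P^1 .$$
The quotient bundle on $\Sigma$ is $\Lambda^2(F_4/(L_1+L_2))^*\simeq L_1\otimes L_2$.

The germ of $\gamma$ is the restriction to the zero section of the class of this subbundle. It is thus the direct image of $c_1(L_1\otimes L_2)$ in $H^6((\mathbb P^1)^4)$. This is nonzero, because $c_1(L_1\otimes L_2)\neq0$ and $\Sigma$ is a retract of $(\mathbb P^1)^4$.

By the decomposition theorem, $\mu_*\CC[40]$ is a sum of shifted intersection complexes. A summand $\IC_A[k]$ contributes to $H^{8-k}$ of the fibre. If $\IC_A[2]$ occurred, then by duality so would $\IC_A[-2]$, contradicting $H^{10}((\mathbb P^1)^4)=0$. The germ therefore lies in the stalks of summands $\IC_x$ with $x>A$. The corresponding components of $\gamma$ extend to $\cP$ by Lemma \ref{parity}(1). So $\Gamma_A\neq0$, and $\pi_A$ is not distinguished.
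\end{proof}

\end{document}
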